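\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\def\rr{\mathbb{R}}
\def\Pr{\mathbb{P}}
\def\EX{\mathbb{E}}
\def\dif{\mathrm{d}}
\def\e{\mathrm{e}}
\def\ind{\mathbb{I}}
\def\gen{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the law of large numbers\\ for stochastic neural field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buckwar and Riedler showed that Markov chain models of spatially distributed neuron populations converge to the Wilson-Cowan equation, uniformly on compact time intervals, in probability and in the $r$-th mean. We give a short proof of this law of large numbers. We write down one real-valued function of the error and check that the generator of the chain is non-positive on it. Dynkin's formula then gives an exponential bound on the maximal error, which yields both modes of convergence at once. The proof uses no Hilbert space-valued martingales, no a-priori moment estimates, no coupling and no spatial regularity of the data.
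\end{abstract}

\section{Introduction}\label{sec_intro}

This note deals with the derivation of the Wilson-Cowan equation
\begin{equation}\label{wc}
\tau\,\dot\nu(t,x)=-\nu(t,x)+f\Bigl(\int_D w(x,y)\nu(t,y)\,\dif y+I(t,x)\Bigr)
\end{equation}
from a network of finitely many neuron populations whose activity changes at random times. The main theorem of Buckwar and Riedler \cite[Thm.~2.1]{BR} identifies \eqref{wc} as the limit of such networks when the populations become both numerous and large. We have two aims:
\begin{enumerate}
\item[(A)] to prove that theorem, including convergence in every mean, by one elementary computation with the generator;
\item[(B)] to obtain from the same computation an error bound for each fixed network, with constants that do not depend on the number of populations.
\end{enumerate}

The microscopic model is a variant of the master equation of Bressloff \cite{Bressloff}. The usual route to a limit of this kind goes back to Kurtz \cite{Kurtz}: one splits the process into a drift and a martingale, controls the martingale by a maximal inequality and applies Gronwall's lemma. Darling and Norris \cite{DN} give a concise account. Their exponential estimate treats the coordinates one at a time and so carries the dimension as a factor. The proof in \cite{BR} follows Kurtz's route and has four ingredients. It invokes the limit theorem of Riedler, Thieullen and Wainrib \cite{RTW}, which rests on an It\^o isometry for Hilbert space-valued martingales. It bounds the means of the chain in advance, because the jump rates are unbounded. It compares the discrete and continuous drifts along the random path by Poincar\'e's inequality. Finally, it obtains the $r$-th means from a coupling with dominating Poisson processes and uniform integrability.

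We are not aware of a later proof for this model. Martingale decompositions are also the tool in the recent work \cite{ZSD} on birth-death processes on graphons, and neural field limits of Hawkes processes are obtained by coupling in \cite{CDLO}. In finite dimension, Armbruster \cite{Armbruster} avoids martingales by using differential inequalities for the first two moments.

Our proof does not decompose the process. It applies the generator to the exponential of the smoothed distance between the process and its limit, with a weight that decreases in time. The devices involved are classical. Exponential drift estimates go back at least to Hajek \cite{Hajek}. Exponentials of a smoothed norm $(1+\|z\|^2)^{1/2}$ were used by Chow and Menaldi \cite{CM} for diffusions in Hilbert spaces, and dimension-free martingale inequalities in the same spirit are due to Kallenberg and Sztencel \cite{KS} and Pinelis \cite{Pinelis}. The stopping argument is that of Ville's maximal inequality. Measuring the discretisation error along the exact solution is standard in numerical analysis; see Avitabile \cite{Avitabile} for neural fields. Our contribution is to combine these in one function, which replaces all the probabilistic steps listed above. We do not treat the central limit theorem or the Langevin approximations of \cite{BR}.

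Sections \ref{sec_macro} and \ref{sec_micro} introduce the two models, and Section \ref{sec_results} states the results. Section \ref{sec_discussion} comments on rates and on long times. The proofs are in Section \ref{sec_proofs}.

\medskip

\emph{Notations and conventions:} $D\subset\rr^d$ is a bounded domain, $|A|$ is the Lebesgue measure of a set $A$ and $\ind_A$ is its indicator. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(D)$, $\|w\|$ for the norm in $L^2(D\times D)$, and $\|f\|_0=\sup|f|$. We choose units such that
\[
\tau=1,\qquad |D|=1 .
\]
This loses no generality: dividing time by $\tau$, dividing lengths by $|D|^{1/d}$ and multiplying $w$ by $|D|$ preserves the form of both models and changes the norm by a constant factor. The numbering of results in \cite{BR} is that of the 2012 preprint.

\subsection{The macroscopic equation}\label{sec_macro}

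Throughout, $f:\rr\to\rr_+$ is bounded and Lipschitz with constant $L$, the kernel $w$ lies in $L^2(D\times D)$, and $I:\rr_+\to L^2(D)$ is measurable. Put
\[
(Wu)(x)=\int_Dw(x,y)u(y)\,\dif y,\qquad F(u,t)=f\bigl(Wu+I(t)\bigr).
\]
By the Cauchy-Schwarz inequality, $F(\cdot,t)$ is Lipschitz on $L^2(D)$ with constant $\Lambda:=L\|w\|$. Picard iteration therefore gives, for each $\nu_0\in L^2(D)$, a unique solution of \eqref{wc}. It is locally Lipschitz in time and satisfies $\dot\nu=-\nu+F(\nu,t)$ for almost every $t$. Equivalently,
\begin{equation}\label{voc}
\e^{t}\nu(t)=\nu_0+\int_0^t\e^{s}F(\nu(s),s)\,\dif s .
\end{equation}
In particular, $\|\nu(t)\|\leq\|\nu_0\|+\|f\|_0$.

\subsection{The microscopic model}\label{sec_micro}

There are $P$ populations with size parameters $l_1,\dots,l_P\in\mathbb{N}$. The state $\theta\in\mathbb{N}_0^P$ lists the numbers of active neurons. The Markov chain $(\Theta_t)_{t\geq0}$ makes the transitions
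\[
\theta\to\theta+e_k\ \text{ at rate }\ l_k\,\overline f_k(\theta,t),\qquad
\theta\to\theta-e_k\ \text{ at rate }\ \theta^k ,
\]
where $e_k$ is the $k$-th unit vector and the functions $\overline f_k\in[0,\|f\|_0]$ are specified in \eqref{rates} below. Upward jumps have bounded total rate, so the chain does not explode. Its space-time generator is
\[
\gen V(\theta,t)=\partial_tV(\theta,t)+\sum_{\theta\to\theta'}\textnormal{rate}\cdot\bigl(V(\theta',t)-V(\theta,t)\bigr).
\]

The only probabilistic tool we need is Dynkin's formula in its finite-state form, see, e.g., \cite{Davis}. Suppose that $\Theta_0$ is deterministic, that each $V(\theta,\cdot)$ is locally Lipschitz, and that $\sigma$ is a bounded stopping time before which the chain stays in a fixed finite set. Then
\begin{equation}\label{dynkin}
\EX V(\Theta_\sigma,\sigma)=V(\Theta_0,0)+\EX\int_0^\sigma\gen V(\Theta_t,t)\,\dif t .
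\end{equation}
To see this, write the increment of $V$ along a path as the integral of $\partial_tV$ plus the sum of the jumps. Under the expectation, the counting process of each transition may be replaced by its integrated rate, since all integrands and rates involved are bounded.

\section{Formulation of the limit theorem}\label{sec_results}

We consider a sequence $(\Theta^n_t)_{t\geq0}$, $n\in\mathbb{N}$, of such chains, tied to \eqref{wc} as in \cite{BR}. The number $P$, the sizes $l_k$, the rates and the cells below all depend on $n$, which we omit from their notation.

\medskip
\textbf{The cells.} Population $k$ occupies a measurable set $D_k\subset D$ of positive measure, and these cells are disjoint up to null sets. We set
\[
U_n=\bigcup_kD_k,\qquad \delta_+(n)=\max_k\operatorname{diam}D_k,\qquad \ell_-(n)=\min_kl_k .
\]
The averaging operator $\Pi_ng=\sum_k\bigl(|D_k|^{-1}\int_{D_k}g\bigr)\ind_{D_k}$ is a contraction on every $L^q(D)$, $q\geq1$.

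\medskip
\textbf{The activity.} A state $\theta$ is represented in $L^2(D)$ by $\nu^n(\theta)=\sum_k(\theta^k/l_k)\,\ind_{D_k}$. We write $\nu^n_t=\nu^n(\Theta^n_t)$.

\medskip
\textbf{The rates.} With $\overline W_{kj}=|D_k|^{-1}\int_{D_k}\int_{D_j}w(x,y)\,\dif y\,\dif x$ and $\overline I_k(t)=|D_k|^{-1}\int_{D_k}I(t,x)\,\dif x$, let
\begin{equation}\label{rates}
\overline f_k(\theta,t)=f\Bigl(\sum_j\overline W_{kj}\frac{\theta^j}{l_j}+\overline I_k(t)\Bigr).
\end{equation}
The argument of $f$ is the average of $W\nu^n(\theta)+I(t)$ over $D_k$. Hence
\begin{equation}\label{Fn}
\sum_k\overline f_k(\theta,t)\,\ind_{D_k}=F^n(\nu^n(\theta),t),\qquad\text{where }\ F^n(u,t):=\ind_{U_n}\,f\bigl(\Pi_n(Wu+I(t))\bigr).
\end{equation}
The map $F^n(\cdot,t)$ is defined on all of $L^2(D)$ and is again Lipschitz with constant $\Lambda$.

\subsection{The law of large numbers}

\begin{theorem}[Law of large numbers]\label{lln}
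Assume that $\delta_+(n)\to0$, that $\ell_-(n)\to\infty$ and that $\|\nu^n_0-\nu_0\|\to0$ in probability. Assume also that the cells eventually cover the activity, that is,
\begin{equation}\label{cover}
\lim_{n\to\infty}\|\ind_{D\setminus U_n}\,\nu(t)\|=0\qquad\text{for every }t\geq0 .
\end{equation}
Then, for all $T,\epsilon>0$,
\begin{equation}\label{in_prob}
\lim_{n\to\infty}\Pr\Bigl[\sup_{t\leq T}\|\nu^n_t-\nu(t)\|>\epsilon\Bigr]=0 .
\end{equation}
If moreover $r\geq1$ and $\sup_n\EX\|\nu^n_0\|^{2r}<\infty$, then for all $T>0$
\begin{equation}\label{in_mean}
\lim_{n\to\infty}\EX\sup_{t\leq T}\|\nu^n_t-\nu(t)\|^r=0 .
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{cover} holds if the cells partition $D$, and more generally if $|D\setminus U_n|\to0$. No covering condition is listed in \cite[Thm.~2.1]{BR}, but the proof there uses one when it replaces an integral over $D$ by a sum over the cells. In fact \eqref{cover} is \emph{necessary} for \eqref{in_prob}: since $\nu^n_t$ vanishes outside $U_n$, the deterministic number in \eqref{cover} is a lower bound for $\|\nu^n_t-\nu(t)\|$. It does not follow from the other assumptions, as one sees from $f\equiv1$, zero initial data and cells that avoid a fixed ball. Thus Theorem \ref{lln} contains every case in which the statement in \cite{BR} is true.
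\end{remark}

\begin{remark}
Several hypotheses of \cite{BR} are not needed here: convexity of the cells, $I\in L^2_{\textnormal{loc}}(\rr_+,H^1(D))$ and $\EX\Theta^{k,n}_0\leq l_k$. Neither is $\nabla_{\!x}w\in L^2(D\times D)$, which enters the proof there.
\end{remark}

The theorem follows from a bound that requires none of its asymptotic assumptions. Define the discretisation error along the deterministic solution by
\[
\rho_n(t)=\|F^n(\nu(t),t)-F(\nu(t),t)\|,\qquad a_n(t)=\int_0^t\rho_n(s)\,\dif s ,
\]
and put $B=\|\nu_0\|+2\|f\|_0$ and $K=\Lambda+2(1+B)$.

\begin{proposition}[Error bound]\label{bound}
For every $n$, every initial law and all $T,\lambda>0$,
\begin{equation}\label{tail}
\Pr\biggl[\sup_{t\leq T}\|\nu^n_t-\nu(t)\|>\e^{KT}\Bigl(\|\nu^n_0-\nu_0\|+a_n(T)+\frac{1+\lambda}{\sqrt{\ell_-(n)}}\Bigr)\biggr]\leq\e^{-\lambda}.
\end{equation}
\end{proposition}

The same computation shows, as in \cite[Cor.~2.1]{BR}, that the populations need not grow if the norm is weakened. Let $\alpha>0$, let $H^\alpha(D)$ carry the Sobolev-Slobodeckij norm and let $H^{-\alpha}(D)$ be its dual. On a Lipschitz domain, Sobolev's embedding theorem provides $q\in[1,2)$ with $L^q(D)\hookrightarrow H^{-\alpha}(D)$. Our condition on $w$ is the one used in the proof in \cite[Sec.~4.2]{BR}.

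\begin{corollary}[Weak norms]\label{weak}
Let $\alpha$ and $q$ be as above and let $x\mapsto\|w(x,\cdot)\|_{H^\alpha}$ belong to $L^q(D)$. Assume $\delta_+(n)\to0$, condition \eqref{cover} and $\|\nu^n_0-\nu_0\|_{H^{-\alpha}}\to0$ in probability. Then both conclusions of Theorem \ref{lln} hold in the norm of $H^{-\alpha}(D)$, for arbitrary sizes $l_k\geq1$.
\end{corollary}

\section{Discussion and extensions}\label{sec_discussion}

Three features keep the proof short. First, the total rate of squared jumps grows only linearly with the error, so the decreasing weight $\e^{-Kt}$ absorbs it together with the Lipschitz term. This removes both Gronwall's lemma and the a-priori bound on the chain. Secondly, an exponential tail controls all moments, so the $r$-th means need no separate estimate. Thirdly, $F^n$ is Lipschitz uniformly in $n$, so it has to be compared with $F$ only along the fixed path $\nu$. There the density of continuous functions suffices.

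\subsection{Speed of convergence}

Suppose that the cells are convex and partition $D$, that $\nabla_{\!x}w\in L^2(D\times D)$ and that $I\in L^2_{\textnormal{loc}}(\rr_+,H^1(D))$. Poincar\'e's inequality on each cell gives $\rho_n(t)\leq L\pi^{-1}\delta_+(n)\|\nabla(W\nu(t)+I(t))\|$. By \eqref{tail}, the maximal error is then at most a constant times the initial error plus $O(\delta_+(n)+\ell_-(n)^{-1/2})$, in every mean.

\subsection{Unbounded time intervals}

The restriction to $t\leq T$ cannot be removed in general. Take $D=(0,1)$ cut into $n$ equal cells, $l_k=n$, $w\equiv1$, $I\equiv0$ and a steep sigmoid $f>0$ with fixed points $0<b_1<b_2<1$. The constants $b_i$ solve \eqref{wc}. Let $\nu^{n,i}_t$ be the process started from $\theta^k=\lfloor nb_i\rfloor$. For fixed $n$ the chain is irreducible. It is positive recurrent, since $\sum_k\theta^k$ increases at a bounded rate and decreases at rate $\sum_k\theta^k$. Both processes therefore approach the same stationary law $\pi_n$, and Fatou's lemma gives
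\[
\sum_{i=1}^2\sup_{t\geq0}\EX\|\nu^{n,i}_t-b_i\|\ \geq\ \sum_\theta\pi_n(\theta)\sum_{i=1}^2\|\nu^n(\theta)-b_i\|\ \geq\ b_2-b_1
\]
for every $n$. So the infinite-time statement \cite[Thm.~2.2]{BR} needs a further hypothesis, and we do not claim it. Its proof applies Gronwall's inequality with the kernel $\e^{-(t-s)/\tau}$ as if this did not depend on $t$. Theorem \ref{lln} is not affected.

\section{Proofs of the main results}\label{sec_proofs}

\subsection{Proof of Theorem \ref{lln} (Law of large numbers)}\label{sec_proof_lln}

Parts (a)--(c) prove Proposition \ref{bound}, and parts (d) and (e) deduce the theorem. Fix $n$ and put
\[
\eta=\ell_-(n)^{-1/2}\leq1,\qquad \psi(z)=\sqrt{\eta^2+\|z\|^2},\qquad c(t)=\e^{-Kt}/\eta .
\]
Note that $\max\{\eta,\|z\|\}\leq\psi(z)\leq\eta+\|z\|$. We shall show that $\gen V\leq0$ for
\begin{equation}\label{V}
V(\theta,t)=\exp\Bigl(c(t)\,\psi\bigl(\nu^n(\theta)-\nu(t)\bigr)-a_n(t)/\eta\Bigr).
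\end{equation}

\medskip
(a) \emph{One jump.} Let $\|h\|\leq\eta$, $0<c\leq1/\eta$ and $\Delta=\psi(z+h)-\psi(z)$. Since $\psi(z)$ is the norm of $(\eta,z)$ in $\rr\oplus L^2(D)$, we have $|\Delta|\leq\|h\|$. Also
\[
2\psi(z)\Delta\leq\psi(z+h)^2-\psi(z)^2=2(z,h)+\|h\|^2 .
\]
As $|c\Delta|\leq1$ and $\e^y-1\leq y+y^2$ for $|y|\leq1$, it follows that
\begin{equation}\label{jump}
\e^{c\Delta}-1\ \leq\ c\Delta+c^2\|h\|^2\ \leq\ c\,\Bigl(\frac{(z,h)}{\psi(z)}+\frac{2\|h\|^2}{\eta}\Bigr).
\end{equation}

\medskip
(b) \emph{The generator.} Fix $(\theta,t)$ and write $u=\nu^n(\theta)$, $z=u-\nu(t)$, $\psi=\psi(z)$ and $c=c(t)$. A transition in population $k$ changes $u$ by $h=\pm\ind_{D_k}/l_k$, and
\begin{equation}\label{size}
\|h\|^2\leq\eta^2\,|D_k|/l_k\leq\eta^2 .
\end{equation}
Summing over all transitions and using \eqref{Fn} and $\|\nu(t)\|\leq\|\nu_0\|+\|f\|_0$, we get
\begin{align}
\sum\textnormal{rate}\cdot h&=-u+F^n(u,t),\notag\\
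\sum\textnormal{rate}\cdot\|h\|^2&\leq\eta^2\int_D\bigl(u+F^n(u,t)\bigr)\,\dif x\ \leq\ \eta^2\bigl(\|z\|+B\bigr)\ \leq\ \eta\,(1+B)\,\psi .\label{second}
\end{align}
For almost every $t$ we have $\partial_tV/V=-cK\psi-c\,(z,\dot\nu)/\psi-\rho_n/\eta$. Add the jump terms, bounded by \eqref{jump}, and insert $\dot\nu=-\nu+F(\nu,t)$. This gives
\[
\frac{\gen V}{V}\ \leq\ c\,\Bigl(-K\psi+\frac{\bigl(z,\,-z+F^n(u,t)-F(\nu(t),t)\bigr)}{\psi}+2(1+B)\psi\Bigr)-\frac{\rho_n}{\eta}.
\]
Since $\|z\|\leq\psi$, the fraction in the bracket is at most $\|F^n(u,t)-F(\nu(t),t)\|\leq\Lambda\psi+\rho_n$. By the choice of $K$, the multiples of $\psi$ cancel. Hence $\gen V/V\leq(c-1/\eta)\rho_n\leq0$.

\medskip
(c) \emph{Stopping.} By conditioning we may assume that $\Theta^n_0$ is deterministic. Let $V_t=V(\Theta^n_t,t)$ and $\sigma=\inf\{t:V_t\geq\e^\lambda V_0\}$. For $t\leq T$ with $t<\sigma$, taking logarithms in $V_t<\e^\lambda V_0$ gives
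\begin{equation}\label{tube}
\|\nu^n_t-\nu(t)\|\leq\e^{KT}\bigl(\|\nu^n_0-\nu_0\|+\eta+a_n(T)+\lambda\eta\bigr).
\end{equation}
In particular, the chain stays in a fixed finite set before $\sigma\wedge T$, so \eqref{dynkin} applies. Right-continuity of $V_t$ and part (b) yield
\[
\e^\lambda V_0\,\Pr[\sigma\leq T]\leq\EX V_{\sigma\wedge T}\leq V_0 .
\]
So \eqref{tube} holds for all $t\leq T$ with probability at least $1-\e^{-\lambda}$. This proves Proposition \ref{bound}.

\medskip
(d) \emph{The discretisation error.} We show that $a_n(T)\to0$. For continuous $g$ with compact support, $\delta_+(n)\to0$ and uniform continuity give $\|\Pi_ng-\ind_{U_n}g\|\to0$. The operators $\Pi_n-\ind_{U_n}$ have norm at most $2$, so by density this holds for every $g\in L^2(D)$.

Write $\rho_n\leq\rho_n'+\rho_n''$, where $\rho_n'$ and $\rho_n''$ are the norms of $F^n(\nu(t),t)-F(\nu(t),t)$ on $U_n$ and on $D\setminus U_n$. With $g=W\nu(t)+I(t)$ we have
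\[
\rho_n'(t)\leq\min\bigl\{\|f\|_0,\ L\|\Pi_ng-\ind_{U_n}g\|\bigr\},
\]
so $\int_0^T\rho_n'\,\dif t\to0$ by dominated convergence. If the cells partition $D$, then $\rho_n''=0$. In general, $0\leq F\leq\|f\|_0$ together with \eqref{voc} and \eqref{cover} gives
\[
\int_0^T(\rho_n'')^2\,\dif t=\int_0^T\!\!\int_{D\setminus U_n}F(\nu(t),t)^2\,\dif x\,\dif t\ \leq\ \|f\|_0\int_{D\setminus U_n}\bigl(\e^T\nu(T)-\nu_0\bigr)\,\dif x\ \longrightarrow\ 0 .
\]
Hence $\int_0^T\rho_n''\,\dif t\to0$ as well.

\medskip
(e) \emph{Conclusion.} Let $Y_n=\|\nu^n_0-\nu_0\|$, and let $\xi_n$ be the smallest non-negative number such that
\[
\sup_{t\leq T}\|\nu^n_t-\nu(t)\|\leq\e^{KT}\Bigl(Y_n+a_n(T)+\frac{1+\xi_n}{\sqrt{\ell_-(n)}}\Bigr).
\]
By \eqref{tail}, $\Pr[\xi_n>\lambda]\leq\e^{-\lambda}$, so $\EX\xi_n^r\leq\Gamma(r+1)$ for all $n$ and $r\geq1$. The last two terms in the bracket therefore tend to zero in every mean. Since $Y_n\to0$ in probability, \eqref{in_prob} follows. Under the moment assumption,
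\[
\EX Y_n^r\leq\epsilon^r+\bigl(\EX Y_n^{2r}\;\Pr[Y_n>\epsilon]\bigr)^{1/2}\qquad\text{for every }\epsilon>0 .
\]
Thus $\EX Y_n^r\to0$, and \eqref{in_mean} follows.\qed

\subsection{Proof of Corollary \ref{weak} (Weak norms)}

Write $\|\cdot\|_*$ for the Hilbert norm of $H^{-\alpha}(D)$. For $u\in L^2(D)$ we have $\|u\|_*\leq\|u\|$ and $\|u\|_*\leq C\|u\|_{L^q}$ for some constant $C$. As $\|1\|_{H^\alpha}=1$, we also have $\int_Du\,\dif x\leq\|u\|_*$. Since $q<2$ and $\delta_+(n)\to0$,
\[
\|\ind_{D_k}\|_*^2\leq\kappa_n|D_k|,\qquad\text{where }\ \kappa_n:=\min\bigl\{1,\ C^2\max_k|D_k|^{2/q-1}\bigr\}\to0 .
\]
Moreover, $\Pi_n$ is a contraction on $L^q(D)$, so
\[
\|F^n(u,t)-F^n(v,t)\|_*\leq CL\,\|W(u-v)\|_{L^q}\leq\Lambda_*\|u-v\|_* ,
\]
where $\Lambda_*$ is $CL$ times the $L^q$-norm of $x\mapsto\|w(x,\cdot)\|_{H^\alpha}$.

Now repeat parts (a)--(c) above with the norm and inner product of $H^{-\alpha}(D)$, with $\Lambda_*$ in place of $\Lambda$ and with $\eta=(\kappa_n/\ell_-(n))^{1/2}$, keeping $B$ and $\rho_n$ unchanged. The inequalities just listed give \eqref{size}, \eqref{second} and the bound $\Lambda_*\psi+\rho_n$ on the drift term. The set in part (c) is still finite, because all norms on the span of the $\ind_{D_k}$ are equivalent. We obtain \eqref{tail} in the norm $\|\cdot\|_*$, with $\eta$ in place of $\ell_-(n)^{-1/2}$. As $\eta\leq\sqrt{\kappa_n}\to0$, parts (d) and (e) complete the proof.\qed

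\end{document}
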